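\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}

\title{A short proof of the recurrence classification for randomly
reflecting billiards in unbounded tubular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle moves in the planar tube $|y|<g(x)$ and leaves the wall, at
each collision, at an independent random angle $\alpha$ to the normal.
Menshikov, Vachkovskaia and Wade proved that in a widening tube, with
$g(x)$ of order $x^\gamma$, the motion is transient above and
null-recurrent below the exponent
$\gamma_c=\E[\tan^2\alpha]/(1+2\E[\tan^2\alpha])$. We give a
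self-contained proof in two pages. One linear equation for the jump
yields the drift of every power of the horizontal coordinate, and the
theorem follows by choosing exponents. The proof needs no rescaling and
no appeal to Lamperti's criteria, and it uses one derivative of $g$
instead of three. The same calculation gives the classification in
narrowing tubes and the super-diffusive rate of escape.
\end{abstract}

\section{Introduction}

This note concerns the stochastic billiard in a tube
\[
\DD=\{(x,y)\in\R^2: x>A,\ |y|<g(x)\},
\]
whose half-width $g(x)$ behaves like $x^\gamma$ for some $\gamma<1$. A
particle crosses the tube in straight lines at unit speed. Whenever it
reaches a wall it forgets its direction and departs at a random angle to
the inward normal. The model describes a molecule of a very dilute gas in
a channel with rough walls \cite{knu}. There are two processes to study:
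the sequence of collision points, and the motion in real time.

In a strip the collisions perform a centred random walk. When the tube
widens, its walls push the particle outwards, and the question is whether
this push outweighs the fluctuations. Menshikov, Vachkovskaia and Wade
\cite{mvw} answered it by finding the exact value of $\gamma$ at which
recurrence gives way to transience. Their proof computes two moments of
the jump, rescales the process so that its jumps are bounded, checks that
it is not confined, and then applies Lamperti's classification
\cite{lamp1,lamp2} of processes with asymptotically zero drift.

Our purpose is to give a simpler proof of their theorem. It rests on two
observations. First, the mean value theorem turns the condition for
hitting the opposite wall into a linear equation, valid for every angle
and for widening and narrowing tubes alike. Second, the drift of a power
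$x^p$ is governed by the \emph{relative} size of the jump, which is
already small, so nothing has to be rescaled. Transience, recurrence and
infinite mean return time then take one paragraph each. The only results
we quote are the optional stopping and convergence theorems for
martingales.

For stochastic billiards in general domains see \cite{cpsv,evans}. The
tube model is revisited in the monograph \cite{mpw}, and is extended to
Markovian reflections in \cite{cmw}. Section~\ref{results} sets up the
model, states the results, and compares the method with earlier work.

\section{Description of the model and results}\label{results}

\subsection{Construction}

We follow \cite{mvw}. Fix $g:[1,\infty)\to(0,\infty)$ and a large constant
$A$, and let $\alpha_0,\alpha_1,\ldots$ be independent copies of a random
angle $\alpha$. The \emph{collisions process} $\xi_n=(x_n,\pm g(x_n))$
starts at a fixed point with $x_0>2A$. From $\xi_n$, draw the ray at
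angle $\alpha_n$ to the inward normal; on either wall, positive angles
lean towards increasing $x$. The first boundary point on this ray is
$\xi_{n+1}$, unless it lies on the end wall $x=A$. In that case we put
$\xi_{n+1}=(2A,g(2A))$ and speak of a \emph{reset}. By
Lemma~\ref{drift} below, the ray always meets the boundary if $A$ is
large. The collision times are
\[
\nu_n=\sum_{m<n}\|\xi_{m+1}-\xi_m\|,
\]
and the \emph{billiard process} $X_t=(X_t^{(1)},X_t^{(2)})$ is the
piecewise linear path with $X_{\nu_n}=\xi_n$.

We assume throughout that, for some constants $\beta<\pi/2$ and
$\gamma<1$,
\begin{gather}
|\alpha|\le\beta \ \text{ a.s.},\qquad \E[\tan\alpha]=0;\label{alpha}\\
g \text{ is differentiable, and } xg'(x)/g(x)\to\gamma
\text{ as } x\to\infty.\label{reg}
\end{gather}
These assumptions are weaker than those of \cite{mvw}. There $\alpha$ is
symmetric (so the sign convention for angles is immaterial), and $g$
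satisfies \eqref{reg}, is monotone, and obeys further conditions on $g''$
and $g'''$. L'H\^opital's rule applied to $\log g(x)/\log x$ shows that
\eqref{reg} implies
\begin{equation}\label{growth}
g(x)=x^{\gamma+o(1)}.
\end{equation}

\subsection{Main results}

Define the return times
\[
\sigma=\inf\{n\ge0:x_n\le 2A\},\qquad
\tau=\inf\{t>0:X^{(1)}_t\le 2A\}.
\]
As in \cite{mvw}, $\xi$ is \emph{transient} if $\Pr[\sigma=\infty]>0$ and
\emph{recurrent} otherwise. A recurrent $\xi$ is
\emph{positive-recurrent} if $\E[\sigma]<\infty$ and
\emph{null-recurrent} if $\E[\sigma]=\infty$. The same terms apply to $X$,
with $\tau$ in place of $\sigma$. Put
\[
s=\E[\tan^2\alpha],\qquad \gamma_c=\frac{s}{1+2s}\in[0,1/2).
\]

The main theorem is the following. It is \cite[Theorem~2.1]{mvw} under
the weaker assumptions above.

\begin{theo}\label{main}
Suppose that \eqref{alpha} and \eqref{reg} hold, with $\gamma\in[0,1)$
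and $g(x)\to\infty$. There is $A_0$ such that, for all $A>A_0$ and all
$x_0>2A$:
\begin{itemize}
\item[(i)] if $\gamma>\gamma_c$, then $\xi$ and $X$ are transient;
\item[(ii)] if $\gamma<\gamma_c$, then $\xi$ and $X$ are null-recurrent.
\end{itemize}
\end{theo}

Three further results come from the same calculation. In each of them
\eqref{alpha} and \eqref{reg} are assumed, $A$ is sufficiently large, and
$x_0>2A$ is arbitrary. The first two cover narrowing tubes and the
critical exponents.

\begin{theo}\label{narrow}
Suppose that $\gamma\le0$.
\begin{itemize}
\item[(i)] $\xi$ is positive-recurrent if $\gamma<-s$, and null-recurrent
if $\gamma>-s$.
\item[(ii)] $X$ is positive-recurrent if $\gamma<-s/(1+s)$, and
null-recurrent if $\gamma>-s/(1+s)$.
\end{itemize}
\end{theo}

\begin{theo}\label{critical}
Suppose that $g(x)=x^\gamma$ and $s>0$. Then $\xi$ is null-recurrent if
$\gamma=\gamma_c$ or $\gamma=-s$, and $X$ is null-recurrent if
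$\gamma=\gamma_c$ or $\gamma=-s/(1+s)$.
\end{theo}

The statements about $\xi$ are \cite[Theorems~2.2 and~2.3]{mvw}. For $X$,
positive-recurrence is noted in \cite{mvw} when $\gamma<-s$; we have not
seen the threshold $-s/(1+s)$ stated elsewhere.

The last result gives the rate of growth in a widening tube, on both time
scales.

\begin{theo}\label{rate}
Suppose that $g(x)=x^\gamma$ with $\gamma\in(0,1)$. Let either $Y$ be the
linear interpolation of $n\mapsto x_n$ and $q=2-2\gamma$, or $Y=X^{(1)}$
and $q=2-\gamma$. For any $\eta>0$, a.s., for all large $t$,
\[
t^{1/q}(\log t)^{-1/q-\eta}\le\sup_{[0,t]}Y
\le t^{1/q}(\log t)^{1/q+\eta}.
\]
If $\gamma>\gamma_c$, there is also a constant $D$ such that, a.s.,
$Y_t\ge t^{1/q}(\log t)^{-D}$ for all large $t$.
\end{theo}

This contains \cite[Theorems~2.4 and~2.5]{mvw}. We do not treat the
almost-sure bounds for narrowing tubes in that paper, nor its general
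results on Lamperti's problem.

\subsection{Remarks on the literature}

In \cite{mvw}, Theorem~\ref{main} is assembled from a bound on the jump
(Lemma~5.1 there), a moment computation split into three geometric cases
(Lemma~5.2), a non-confinement result (Proposition~2.1), a comparison of
clocks (Lemma~5.3), a second moment computation for the rescaled process
$x_n/g(x_n)$ (Lemma~5.4), and Lamperti's classification, which is quoted
(Proposition~4.1). The second derivative of $g$ enters in the first moment
computation, and the third in the rescaling. As far as we know, all
published treatments go through such a rescaling; in \cite{cmw} it leads
to a Lamperti-type process on a half-strip.

Several ingredients of our proof are borrowed. The geometric relation
$\Delta=(g(x)+g(x+\Delta))\tan(\alpha+\arctan g'(x))$ for the jump is in
\cite{mvw}. Lyapunov functions go back to Foster \cite{foster}, and the
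use of powers and logarithms for near-critical processes to Lamperti
\cite{lamp1,lamp2}; see \cite{mpw} for a full account. Our argument for
an infinite mean is a variant of those in \cite{lamp2,aim}. Kersting
\cite{kersting} gave recurrence criteria that allow a state-dependent
variance, and sums over excursions, like the one behind
Theorem~\ref{narrow}(ii), are studied in \cite{hmw}. The dyadic
Borel--Cantelli scheme for Theorem~\ref{rate} is that of
\cite[Section~3]{mvw}, and the last step of that proof is in the manner of
Dvoretzky and Erd\H os \cite{de}. Our contribution is the short derivation
of the drift formula \eqref{key}, and its direct use in the original
coordinate in place of the reduction to Lamperti's problem.

The whole proof of Theorem~\ref{main} is in Sections~\ref{prelim}
and~\ref{classification}. The other three theorems are proved in
Sections~\ref{further} and~\ref{bounds}.

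\section{Proofs for stochastic billiards}

\subsection{Preliminaries}\label{prelim}

Ignore the end wall for the moment. Let $x+\Delta$, with
$\Delta=\Delta(x,\alpha)$, be the abscissa at which the ray from
$(x,\pm g(x))$ next meets one of the curved walls. By mirror symmetry it
does not depend on the sign. Write
\[
Lf(x)=\E[f(x+\Delta)]-f(x),\qquad f_p(x)=x^p,
\]
and define the affine function
\[
\varphi(p)=\gamma(1+2s)+(p-1)s=(1+2s)(\gamma-\gamma_c)+ps.
\]

\begin{lm}\label{drift}
There is a constant $C$ such that, for all large $x$ and all
$|\alpha|\le\beta$, the jump $\Delta$ is well defined and
\begin{equation}\label{flight}
|\Delta|\le x/4,\qquad g(x)\le\text{\rm length of the flight}\le Cg(x).
\end{equation}
For each fixed $p\in\R$, as $x\to\infty$,
\begin{equation}\label{key}
Lf_p(x)=2p\,x^{p-2}g(x)^2\,\bigl(\varphi(p)+o(1)\bigr).
\end{equation}
\end{lm}

\begin{proof}
Start on the upper wall, and put $a=\tan\alpha$ and $\eps=g(x)/x$. By
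\eqref{reg} and \eqref{growth}, $\eps\to0$ and
$g'(x)=\gamma\eps+o(\eps)$. All estimates below are uniform in
$|\alpha|\le\beta$. The inward normal makes the angle $\arctan g'(x)$ with
the downward vertical, so for large $x$ the ray consists of the points
$(x+ku,\,g(x)-u)$, $u\ge0$, where
\[
k=\tan\bigl(\alpha+\arctan g'(x)\bigr)=\frac{a+g'(x)}{1-ag'(x)}
=a+\gamma\eps(1+a^2)+o(\eps).
\]

Since $k$ is bounded and $g'\to0$, for large $x$ and $0<u\le4g(x)$ we have
$|ku|\le x/4$ and $|g(x+ku)-g(x)|\le u/2$. This part of the ray is
therefore strictly below the upper wall. Its height above the lower wall,
$g(x)-u+g(x+ku)$, is within $u/2$ of $2g(x)-u$, so it is positive for
$u\le g(x)$ and nonpositive at $u=4g(x)$. From now on let $u$ be the first
zero of this height. Then $\Delta=ku$, the flight has length
$u\sqrt{1+k^2}$, and \eqref{flight} follows.

By the mean value theorem, for some $z$ between $x$ and $x+\Delta$,
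\[
u=g(x)+g(x+\Delta)=2g(x)+g'(z)\,ku .
\]
As $z-x=O(g(x))$ and $g'\to0$, we have $z\sim x$ and $g(z)\sim g(x)$.
Hence $g'(z)=\gamma\eps+o(\eps)$ by \eqref{reg}. Solving the linear
equation for $u$ gives
\begin{equation}\label{jump}
\frac{\Delta}{x}=\frac{2\eps k}{1-kg'(z)}
=2\eps a+2\gamma\eps^2(1+2a^2)+o(\eps^2),
\end{equation}
and so
\[
(1+\Delta/x)^p=1+2p\eps a
+2p\eps^2\bigl\{\gamma(1+2a^2)+(p-1)a^2\bigr\}+o(\eps^2).
\]
Take expectations, using $\E[a]=0$ and $\E[a^2]=s$, and multiply by $x^p$.
\end{proof}

\subsection{Proof of the recurrence classification}\label{classification}

\begin{proof}[Proof of Theorem~\ref{main}]
The exponents chosen below depend only on $\gamma$ and $s$. We take $A_0$
so large that \eqref{flight}, and the resulting drift inequalities for
these exponents, hold for all $x>A_0$. By \eqref{flight} no reset occurs
up to time $\sigma$, so $L$ gives the drift of $x_n$ for $n<\sigma$. Also
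$A<x_{n\wedge\sigma}\le2^nx_0$, so all the variables below are integrable.

\medskip\noindent\emph{Step 1: transience.}
If $\gamma>\gamma_c$, then $\varphi(0)>0$. Choose $p>0$ with
$\varphi(-p)>0$. By \eqref{key}, $x_{n\wedge\sigma}^{-p}$ is a positive
supermartingale. It is at least $(2A)^{-p}$ when $\sigma\le n$, so
\[
\Pr[\sigma<\infty]\le(2A/x_0)^p<1.
\]

\medskip\noindent\emph{Step 2: recurrence.}
If $\gamma<\gamma_c$, then $\varphi(0)<0$. Choose $p>0$ with
$\varphi(p)<0$. By \eqref{key}, $Lf_p\le-\psi$, where
$\psi(x)=p|\varphi(p)|\,x^{p-2}g(x)^2$. Thus
\[
x_{n\wedge\sigma}^p+\sum_{m<n\wedge\sigma}\psi(x_m)
\]
is a positive supermartingale, and its paths are a.s.\ bounded. On
$\{\sigma=\infty\}$, a bound on the first term keeps $x_n$ in a compact
set. On that set $\psi$ has a positive minimum, so the sum is unbounded.
Hence $\sigma<\infty$ a.s.

\medskip\noindent\emph{Step 3: infinite mean.}
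If $0\le\gamma<\gamma_c$, then $s>0$ and $\gamma<1/2$. Choose
$1<p<r<2-2\gamma$. Then $\varphi(p)>0$, so $x_{n\wedge\sigma}^p$ is a
submartingale. By \eqref{key} and \eqref{growth}, $Lf_r(x)\to0$, so we may
assume $Lf_r\le1$. Therefore
\[
\E[x_{n\wedge\sigma}^r]\le x_0^r+\E[\sigma]\qquad\text{for all }n.
\]
If $\E[\sigma]$ were finite, the submartingale would be bounded in
$L^{r/p}$, hence uniformly integrable. This would give
$x_0^p\le\E[x_\sigma^p]\le(2A)^p$, which is false.

\medskip\noindent\emph{Step 4: real time.}
The path $X$ is linear between collisions, so $\tau$ and $\sigma$ are
finite together, and then $\nu_{\sigma-1}\le\tau\le\nu_\sigma$. By
\eqref{flight}, $\tau\ge(\sigma-1)\inf g$, and $\inf g>0$ because
$g(x)\to\infty$. All three conclusions therefore pass from $\xi$ to $X$.
\end{proof}

\subsection{Proofs for narrowing tubes and critical cases}\label{further}

Steps 2 and 3 establish the following two criteria. Here $f,F,\psi,w$ are
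positive continuous functions on $[A,\infty)$, and the drift inequalities
are required for $x>2A$.
\begin{itemize}
\item[(R)] If $f(x)\to\infty$ and $Lf\le-\psi$, then $\sigma<\infty$ a.s.\
and $\E\sum_{n<\sigma}\psi(x_n)\le f(x_0)$.
\item[(N)] If $\sigma<\infty$ a.s., $f$ is strictly increasing, $Lf\ge0$,
$LF\le w$ and $F(x)/f(x)\to\infty$, then
$\E\sum_{n<\sigma}w(x_n)=\infty$.
\end{itemize}
For (R), use $f$ in place of $f_p$ in Step~2, and take expectations. For
(N), the bound in Step~3 becomes
$\E[F(x_{n\wedge\sigma})]\le F(x_0)+\E\sum_{m<\sigma}w(x_m)$. If the right
side is finite, then $F/f\to\infty$ makes $f(x_{n\wedge\sigma})$ uniformly
integrable, and the same contradiction follows.

To treat both clocks together, put $j=0$ for $\xi$ and $j=1$ for $X$, and
set $q=2-(2-j)\gamma$. Then
\begin{equation}\label{q}
\varphi(q)=\gamma(1+js)+s,\qquad x^{p-2}g(x)^2=x^{p-q+o(1)}g(x)^j .
\end{equation}
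Let $H=\sum_{n<\sigma}g(x_n)^j$. If $j=0$, then $H=\sigma$. If $j=1$ and
$\sigma<\infty$, then $H\le\nu_\sigma\le CH$ by \eqref{flight}. Moreover
$\nu_\sigma-\tau$ is bounded, since the last flight starts in $(2A,3A]$.
So a recurrent process is positive-recurrent exactly when $\E[H]<\infty$.

\begin{proof}[Proof of Theorem~\ref{narrow}]
By \eqref{q}, the two thresholds are the values of $\gamma$ at which
$\varphi(q)=0$.

If $\varphi(q)<0$, choose $p>q$ with $\varphi(p)<0$. By \eqref{key} and
\eqref{q}, $Lf_p\le-g^j$ for large $x$. Then (R) gives recurrence and
$\E[H]<\infty$.

If $\varphi(q)>0$, then $\gamma\le0$ forces $s>0$. So $\gamma<\gamma_c$,
and Step~2 gives recurrence. Choose $0<p<r<q$ with $\varphi(p)>0$. For
large $x$ we have $Lf_p\ge0$ and $Lf_r\le g^j$, so (N) gives
$\E[H]=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
When $g(x)=x^\gamma$ we have $g'(x)=\gamma\eps$ and
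$g'(z)=\gamma\eps+O(\eps^2)$, so the error in \eqref{jump} is
$O(\eps^3)$. For $f(x)=x^p(\log x)^b$, Taylor's formula then gives
\[
Lf=2\eps^2\bigl\{\gamma(1+2s)\,xf'+s\,x^2f''\bigr\}+O(\eps^3f).
\]
If $\varphi(p)=0$, that is, $\gamma(1+2s)=(1-p)s$, this reduces to
\begin{equation}\label{log}
Lf=2sb\,\eps^2f\,
\Bigl\{\frac{p}{\log x}+\frac{b-1}{(\log x)^2}+O(\eps)\Bigr\},
\qquad\eps=x^{\gamma-1}.
\end{equation}

Suppose that $\gamma=\gamma_c$. Taking $p=0$ and $b=1/2$ in \eqref{log}
gives $Lf\sim-\frac s2\eps^2(\log x)^{-3/2}$, so (R) gives recurrence.
Steps 3 and 4 apply unchanged, since $s>0$ and $0<\gamma<1/2$.

In the remaining cases $\varphi(q)=0$ and $\gamma<0<\gamma_c$, so Step~2
gives recurrence. With $p=q$ and $b>0$, \eqref{log} reads
$Lf\sim2sbq\,g^j(\log x)^{b-1}$. Apply (N) with $f=x^q(\log x)^{1/2}$,
$F=x^q\log x$ and $w=3sq\,g^j$.
\end{proof}

\subsection{Proofs for almost-sure bounds}\label{bounds}

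\begin{proof}[Proof of Theorem~\ref{rate}]
Keep $j$ and $q$ as above. Let $S_n=n$ if $j=0$ and $S_n=\nu_n$ if $j=1$,
so that $Y_{S_n}=x_n$. We write $U\asymp V$ when $U/V$ lies between two
positive constants. These constants, and $C$ below, may depend on $A$ and
$x_0$.

A reset replaces an abscissa $x_n+\Delta\le A$ by $2A$, and by
\eqref{flight} it requires $x_n\le4A/3$. With or without a reset,
therefore, $x_{n+1}\le2x_n$ and $S_{n+1}-S_n\asymp x_n^{j\gamma}$. Since
$\varphi(q)>0$, \eqref{key} gives $Lf_q(x)\asymp x^{j\gamma}$ for $x>A$,
and resets add only a bounded nonnegative amount to this drift. Summing,
we get for every bounded stopping time $N$
\begin{equation}\label{clock}
\E[x_N^q]\asymp1+\E[S_N].
\end{equation}

For large $R$, let $T_R=\inf\{n:x_n\ge R\}$ and $U_R=S_{T_R}$. Note that
$x_n\le2R$ for $n\le T_R$. Fix $\delta>0$. Taking $N=T_R\wedge n$ in
\eqref{clock} and letting $n\to\infty$ gives $\E[U_R]\le CR^q$. In
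particular $T_R<\infty$ a.s., and
\[
\Pr\bigl[U_R>R^q(\log R)^{1+\delta}\bigr]\le C(\log R)^{-1-\delta}.
\]
Next put $v=R^q(\log R)^{-1-\delta}$ and $N=T_R\wedge\min\{n:S_n>v\}$.
This stopping time is bounded, because the increments of $S$ are bounded
below. As $q>j\gamma$, we have $S_N\le v+CR^{j\gamma}\le2v$ for large $R$.
Since $U_R\le v$ forces $x_N\ge R$, \eqref{clock} gives
\[
\Pr\bigl[U_R\le R^q(\log R)^{-1-\delta}\bigr]\le Cv/R^q
=C(\log R)^{-1-\delta}.
\]
Both bounds are summable over $R=2,4,8,\ldots$. By the Borel--Cantelli
lemma, a.s., for all large such $R$,
\[
R^q(\log R)^{-1-\delta}<U_R\le R^q(\log R)^{1+\delta}.
\]

For large $t$, let $R_-$ be the largest of these $R$ with
$R^q(\log R)^{1+\delta}\le t$, and let $R_+$ be the smallest with
$R^q(\log R)^{-1-\delta}\ge t$. Then $U_{R_-}\le t\le U_{R_+}$, and so
\[
R_-\le\sup_{[0,t]}Y\le2R_+,\qquad
R_\pm\asymp t^{1/q}(\log t)^{\pm(1+\delta)/q}.
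\]
Taking $\delta<q\eta$ proves the first assertion.

Finally suppose that $\gamma>\gamma_c$, and take $p$ as in Step~1. Resets
only decrease $x_n^{-p}$, so this process is a positive supermartingale
without stopping. The maximal inequality, applied from time $T_R$, gives
\[
\Pr\Bigl[\,\inf_{n\ge T_R}x_n<R(\log R)^{-2/p}\Bigr]\le(\log R)^{-2}.
\]
This too is summable over $R=2,4,8,\ldots$. Since $t\ge U_{R_-}$, we
conclude that a.s.\ $Y_t\ge R_-(\log R_-)^{-2/p}$ for all large $t$. Any
$D>(1+\delta)/q+2/p$ will do.
\end{proof}

\end{document}
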